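\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bi}{\mathbf{1}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title{Continuity and fractal structure of optimal paths\\
in heavy-tailed last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study last-passage percolation on $\ZZ^d$ with weights whose tail is
regularly varying with index $\alpha<d$. Hambly and Martin constructed its
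continuous scaling limit, and conjectured that the optimal path of the limiting
model is connected. We prove this for every $d\geq2$ and every
$\alpha\in(0,d)$, and deduce the convergence of the lattice optimal paths in
dimensions three and higher. We go on to describe the limiting path. Each
coordinate is a H\"older continuous, singular function of any other, and the
associated measure has a deterministic exact dimension in $(0,1)$. The path is
asymptotically self-similar around a typical point. It collects
$k^{\beta+o(1)}$ of the $k$ largest weights, for a deterministic
$\beta\in(0,1/d)$. The main tool is an approximate branching property for the
pieces of the path between its large weights.
\end{abstract}

\section{Introduction}

In planar last-passage percolation with exponential weights, the optimal path
from $(1,1)$ to $(n,n)$ stays within distance of order $n^{2/3}$ of the
diagonal. With sufficiently heavy tails the picture is quite different. Hambly
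and Martin \cite{HM} showed that if the tail of the weights is regularly
varying with index $\alpha<2$, then the passage time is governed by the largest
weights in the box. After rescaling it converges to the value of an optimisation
problem over the increasing chains of a dense, weighted Poisson process in the
unit square. The same holds in dimension $d$ when $\alpha<d$.

Much less is known about the limiting path. The optimal chain is a countable set
of points, and it is conjectured in \cite[Sections 4 and 8]{HM} that its closure
is connected. In two dimensions any gaps would have to be horizontal or vertical
segments, so they can be filled in uniquely, and this was enough to obtain a
limit theorem for the paths. In higher dimensions there is no such remedy, and
the convergence of the paths was left conditional on the conjecture. The geometry
of the path was determined only in the degenerate case $\alpha=0$. There a greedy
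algorithm is optimal, the pieces of the path on the two sides of the largest
weight are independent copies of the whole, and the theory of random self-similar
measures applies. As far as we know, the conjecture has remained open for every
$\alpha>0$, even in the plane.

In this paper we prove the conjecture for all $d\geq2$ and $0<\alpha<d$, in a
quantitative form, and show that the main features of the greedy path persist
throughout this range. The optimal path is a H\"older curve which is singular
with respect to each coordinate. It has a deterministic dimension exponent, and a
deterministic exponent for the number of large weights that it visits. For the
lattice model, it follows that the optimal path has no straight stretch of length
of order $n$, and yet changes direction at only a vanishing fraction of its
steps.

The difficulty for $\alpha>0$ is that there is no independence between scales.
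Whether a large weight is used depends on the small weights around it, so the
environment in the box between two points of the path is biased in an unknown
way. We show that for a class of \emph{regular} boxes this bias is bounded above
and below by constants. The reason is that any change inside such a box can be
compensated by increasing the weights at its two corners, and for a power law
this has a bounded cost. We then show that regular boxes are frequent along every
nested sequence of boxes. These two facts take the place of the exact branching
property of the greedy path.

Modifying the environment along an optimal path is a familiar device in
first-passage percolation, going back to van den Berg and Kesten \cite{BK}. The
decomposition of the path according to its weights above a threshold underlies
\cite{HM}, and is central to the work of Ganguly, Ginsburg and Nam \cite{GGN} on
the critical case $\alpha=d$. The order of the passage time in that case was
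recently found by Baslingker, Spivak and Vir\'ag \cite{BSV}. Related variational
problems arise for directed polymers \cite{AL,BT}. The use of a dynamical system
to zoom in on a fractal is due to Furstenberg \cite{Fur}, and our passage to an
invariant measure follows Gray and Kieffer \cite{GK}.

In Section \ref{main} we define the models and state the results. Connectedness
is proved in Section \ref{connsection}, which also contains the two basic
estimates. Section \ref{pathsection} treats the lattice paths, Section
\ref{countsection} the number of large weights, and Section \ref{zoomsection}
self-similarity and dimension. Section \ref{remarks} gives an extension and
describes what is left open.

\section{Main results}\label{main}

Throughout, $d\geq2$ and $0<\alpha<d$ are fixed.

\subsection{The discrete and continuous models}

Let $F$ be a continuous distribution function with $F(0)=0$, such that
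$(1-F(sx))/(1-F(x))\to s^{-\alpha}$ as $x\to\infty$, for every $s>0$. Give the
sites of $\{1,\dots,n\}^d$ independent weights with law $F$. Among the paths from
$(1,\dots,1)$ to $(n,\dots,n)$ which increase one coordinate by $1$ at each step,
there is a.s.\ a unique one of largest total weight. We scale it by $1/n$,
interpolate linearly, and call the result $P^{(n)}$.

For the continuous model, let $\Pi$ be a Poisson process of rate $1$ on
$(0,1)^d\times(0,\infty)$. We say that a point $(x,\tau)$ of $\Pi$ has
\emph{location} $x$, is \emph{born} at time $\tau$, and has \emph{weight}
$\tau^{-1/\alpha}$. Listing the points in order of birth gives the model of
\cite{HM}. A \emph{chain} is a set of points whose locations are totally ordered
coordinatewise. Let $T$ be the supremum of the total weights of chains, and let
$T^{>s}$ be the same supremum using only points born after time $s$.

We use repeatedly the Mecke formula \cite[Chapter 4]{LP}: for measurable
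$g\geq0$,
\[
\EE\sum_{z_1,\dots,z_k\in\Pi\text{ distinct}} g(z_1,\dots,z_k,\Pi)
=\int \EE\, g\big(z_1,\dots,z_k,\Pi\cup\{z_1,\dots,z_k\}\big)\,dz_1\cdots dz_k .
\]
In particular, the expected number of $N$-point chains born by time $t$ in a
given box of volume $v$ is
\begin{equation}\label{chains}
\frac{(tv)^N}{(N!)^d}\leq\Big(\frac{e^d\,tv}{N^d}\Big)^N .
\end{equation}

As in \cite{HM}, with probability one $T<\infty$, $T^{>s}\to0$ as $s\to\infty$,
and there is a unique chain $\Gamma$ of weight $T$. We recall the reasons. By
(\ref{chains}), the longest chain born by time $t$ has $O(t^{1/d})$ points a.s.,
so $T^{>s}=O(s^{1/d-1/\alpha})$. The weight is therefore continuous on the set of
chains, which is compact in the product topology. If there were two optimal
chains, then some point would have a weight determined by its location and the
other points, and this is excluded by the Mecke formula.

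We write $P$ for the closure of the set of locations of $\Gamma$, and $\bo,\bi$
for the lowest and highest corners of the unit cube.

\subsection{Connectedness and convergence of paths}

\begin{theorem}\label{connthm}
With probability one, $P$ is connected and contains $\bo$ and $\bi$. Moreover,
there is $\gamma=\gamma(\alpha,d)>0$ such that, for some a.s.\ finite random
variable $K$,
\begin{equation}\label{holder}
|x-y|\leq K\min_{1\leq i\leq d}|x_i-y_i|^{\gamma}\qquad\text{for all }x,y\in P.
\end{equation}
\end{theorem}

So $P$ is a curve, and along it each coordinate is a strictly increasing H\"older
continuous function of any other.

\begin{theorem}\label{latticethm}
As $n\to\infty$, $P^{(n)}\to P$ in distribution for the Hausdorff metric. In
addition, each of the following is $o(n)$ in probability:
\begin{itemize}
\item[(i)] the largest number of consecutive steps of the lattice optimal path
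during which some coordinate stays constant;
\item[(ii)] the number of times that the lattice optimal path changes direction.
\end{itemize}
\end{theorem}

\subsection{Fine structure of the optimal path}

The longest chain among the $k$ largest weights has of order $k^{1/d}$ points.
The optimal chain uses a smaller power of $k$.

\begin{theorem}\label{countthm}
There is a constant $\beta=\beta(\alpha,d)\in(0,1/d)$ such that, with probability
one, $\Gamma$ contains $k^{\beta+o(1)}$ of the $k$ largest weights as
$k\to\infty$.
\end{theorem}

By Theorem \ref{connthm}, the second coordinate along $P$ is a continuous
distribution function of the first. Let $\mu$ be the corresponding probability
measure on $[0,1]$.

\begin{theorem}\label{dimthm}
There is a constant $D=D(\alpha,d)\in(0,1)$ such that, with probability one,
\[
\lim_{r\downarrow0}\frac{\log\mu(x-r,x+r)}{\log r}=
\begin{cases} D&\text{for $\mu$-almost every }x,\\
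1/D&\text{for Lebesgue-almost every }x.\end{cases}
\]
\end{theorem}

In particular $\mu$ is singular. The $d$ coordinate measures on $P$ are thus
mutually singular, so $P$ has Euclidean length exactly $d$, although it contains
no segment parallel to an axis. For comparison, the spectrum computed in
\cite[Section 6]{HM} for the planar greedy path corresponds to $D=1/2$.

To state the last result, list in increasing order $\bo$, the locations of the
points of $\Gamma$ born by time $t$, and $\bi$. Let $\cS_t$ be the collection of
boxes $[a,b]=\prod_i[a_i,b_i]$, where $a,b$ are consecutive in this list. We call
$\cS_t$ the \emph{skeleton} at time $t$. Write $\ell_i(B)$ for the length of the
$i$th side of a box $B$, and $v(B)$ for its volume.

Let $U$ be uniform on $[0,1]$ and independent of $\Pi$, and let $B(t)$ be the box
of $\cS_t$ whose first side contains $U$. Let $P(t)$ be the image of $P\cap B(t)$
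under the increasing affine map, acting separately on each coordinate, from
$B(t)$ onto the unit cube.

\begin{theorem}\label{zoomthm}
There is a probability measure $\mathbf Q$ on the compact subsets of $[0,1]^d$,
depending only on $\alpha$ and $d$, such that for each bounded measurable
$\varphi$,
\[
\frac1{\log t}\int_1^t\varphi(P(s))\,\frac{ds}{s}\longrightarrow
\int\varphi\,d\mathbf Q\qquad\text{a.s.}
\]
There are also constants $0<c_1<c_2$, with $c_1+(d-1)c_2=1$, such that a.s.
\begin{equation}\label{sides}
\ell_1(B(t))=t^{-c_1+o(1)},\qquad \ell_i(B(t))=t^{-c_2+o(1)}\quad(2\leq i\leq d).
\end{equation}
\end{theorem}

The constant in Theorem \ref{dimthm} is $D=c_1/c_2$.

\section{Connectedness of the optimal path}\label{connsection}

We write $c,C$ for positive constants which depend only on $\alpha$ and $d$,
unless otherwise indicated, and which may change from line to line.

Given a box $B$, take the points of $\Pi$ located in its interior, map $B$ onto
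the unit cube as above, and multiply all birth times by $v(B)$. Call the
resulting configuration $\omega_B$. For deterministic $B$ it has the same law as
$\Pi$. The largest weight of a chain in the interior of $B$ is
$T(B)=v(B)^{1/\alpha}T(\omega_B)$. We write $\Pi^B$ for the configuration
obtained from $\Pi$ by deleting the points in the interior of $B=[a,b]$, together
with any points located at $a$ or $b$.

For $B\in\cS_t$ we always write
\[
\lambda=t\,v(B).
\]
The part of $\Gamma$ in the interior of $B$ is the optimal chain there. Hence,
for $s\geq1$, the boxes of $\cS_{st}$ contained in $B$ correspond to the boxes of
the skeleton $\cS_{s\lambda}(\omega_B)$.

Fix $\kappa\in(1/d,1/\alpha)$. In Section \ref{runproof} we will choose a large
constant $A\geq3$, and then a large constant $\Lambda\geq2$. Put
\[
A_1=A\sum_{i\geq1}2^{i\kappa-(i-1)/\alpha},\qquad H=A_1\Lambda^\kappa ,
\]
so that $H\geq3$. We say that $B\in\cS_t$ is \emph{regular at time $t$} if
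\[
\Lambda^{-1}\leq\lambda\leq\Lambda\quad\text{and}\quad T(B)\leq Ht^{-1/\alpha},
\]
and write $\cR_t$ for the set of such boxes. Regularity is preserved by the
correspondence just described.

Let $\cE_\lambda$ be the set of configurations $\omega$ in the unit cube such
that $T(\omega)\leq H\lambda^{-1/\alpha}$ and the optimal chain has no point born
by time $\lambda$. Then $B=[a,b]$ belongs to $\cR_t$ if and only if
\begin{equation}\label{char}
\begin{gathered}
\lambda\in[\Lambda^{-1},\Lambda],\qquad \omega_B\in\cE_\lambda,\qquad
\text{and each of $a,b$ is}\\
\text{$\bo$, $\bi$, or the location of a point of $\Gamma$ born by time $t$.}
\end{gathered}
\end{equation}
The sets $\cE_\lambda$ decrease with $\lambda$. Also $\PP(\cE_\Lambda)>0$, since
$\cE_\Lambda$ occurs if no point is born by a large time $L$ and $T^{>L}$ is
small.

Everything will follow from two propositions. The first says that, given the rest
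of the configuration, the inside of a regular box is Poisson up to a bounded
density.

\begin{proposition}\label{resample}
Let $t>0$, let $G(B,\eta,\omega)\geq0$ be measurable, and put
$\bar G(B,\eta)=\EE\big[G(B,\eta,\Pi);\,\Pi\in\cE_{tv(B)}\big]$. Then
\[
c\,\EE\sum_{B\in\cR_t}\bar G(B,\Pi^B)\;\leq\;
\EE\sum_{B\in\cR_t}G(B,\Pi^B,\omega_B)\;\leq\;
C\,\EE\sum_{B\in\cR_t}\bar G(B,\Pi^B).
\]
\end{proposition}

The second says that long sequences of irregular boxes are rare. Let $W_m(t)$ be
the number of boxes $B\in\cS_{2^mt}$ such that, for each $1\leq n\leq m$, the box
of $\cS_{2^nt}$ containing $B$ is not regular at time $2^nt$.

\begin{proposition}\label{runs}
For all $t\in[\Lambda^{-1},\Lambda]$ and $m\geq0$, we have
$\EE W_m(t)\leq C2^{-m/4}$.
\end{proposition}

We first use these to prove the following estimate, and then Theorem
\ref{connthm}.

\begin{lemma}\label{decay}
There is $\delta\in(0,1/d)$ such that for all $t\geq1$ and $i\neq k$,
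\[
\EE\sum_{B\in\cS_t}\ell_i(B)^2\leq Ct^{-\delta},\qquad
\EE\sum_{B\in\cS_t}\sqrt{\ell_i(B)\ell_k(B)}\leq Ct^{-\delta}.
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $f=\ell_1^2$ and $f=\sqrt{\ell_1\ell_2}$. Let
$Z_t=\sum_{B\in\cS_t}f(B)$. Splitting a box at an interior point cannot increase
this sum (in the second case by Cauchy--Schwarz), so $Z_t$ is non-increasing and
at most $1$. Put
\[
\Phi_j=\EE Z_{2^j},\qquad \Psi_j=\EE\sum_{B\in\cR_{2^j}}f(B).
\]

Classify the boxes of $\cS_{2^J}$ according to the last $j\in\{0,\dots,J\}$ for
which they lie in a box of $\cR_{2^j}$. There are $W_{J+1}(1/2)$ boxes with no
such $j$. Those with a given $j$ and a given $B\in\cR_{2^j}$ number
$W_{J-j}(\lambda)$, evaluated in $\omega_B$, and each contributes at most $f(B)$.
By Propositions \ref{resample} and \ref{runs},
\begin{equation}\label{upper}
\Phi_J\leq C2^{-J/4}+C\sum_{j=0}^J2^{-(J-j)/4}\,\Psi_j .
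\end{equation}

Next we show that a regular box loses a fixed fraction of its value in one step.
Choose a small cube $Q$ around $(\frac13,\frac23,\dots,\frac23)$ such that
splitting the unit cube at any point of $Q$ gives two boxes whose values of $f$
sum to at most $0.95$. Choose $L\geq2\Lambda$ with
$\PP(T^{>L}<(2\Lambda)^{-1/\alpha})\geq1/2$. For
$\lambda\in[\Lambda^{-1},\Lambda]$, consider the event that
$T^{>L}<(2\Lambda)^{-1/\alpha}$ and exactly one point is born by time $L$, with
location in $Q$ and birth time in $(\lambda,2\lambda]$. Its probability is
bounded below uniformly in $\lambda$. On this event the point belongs to
$\Gamma$, and $T\leq2\lambda^{-1/\alpha}$, so $\cE_\lambda$ occurs and
$Z_{2\lambda}\leq0.95$. Thus $\EE[1-Z_{2\lambda};\cE_\lambda]\geq c$, and
Proposition \ref{resample} gives
\begin{equation}\label{lower}
\Phi_j-\Phi_{j+1}\geq
\EE\sum_{B\in\cR_{2^j}}f(B)\big(1-Z_{2\lambda}(\omega_B)\big)\geq c\,\Psi_j .
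\end{equation}

Let $1<z\leq2^{1/8}$ and $S_n=\sum_{j\leq n}z^j\Phi_j$. By (\ref{upper}),
(\ref{lower}) and summation by parts,
\[
S_n\leq C+C\sum_{j\leq n}z^j(\Phi_j-\Phi_{j+1})\leq C+C(z-1)S_n ,
\]
with constants independent of $z$ and $n$. For $z$ close enough to $1$, $S_n$ is
therefore bounded and $\Phi_j\leq Cz^{-j}$. The lemma follows by monotonicity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{connthm}]
With probability one, for all large $t$,
\begin{equation}\label{range}
t^{-3}\leq\ell_i(B)\leq t^{-\delta/4}\qquad
\text{for all }B\in\cS_t\text{ and all }i.
\end{equation}
The upper bound follows from Lemma \ref{decay}, by Markov's inequality and the
Borel--Cantelli lemma along powers of $2$. For the lower bound, consider $\bo$,
$\bi$ and the points born by time $2t$. The expected number of pairs of these
which are within $t^{-3}$ in some coordinate is $O(1/t)$, so Borel--Cantelli
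applies again.

The union of the boxes of $\cS_t$ is compact and connected, contains $P$, $\bo$
and $\bi$, and decreases with $t$. The intersection of these unions is therefore
connected. By (\ref{range}) each of its points is a limit of locations of points
of $\Gamma$, so the intersection equals $P$.

The set $P$ is totally ordered. Let $x\leq y$ be distinct points of $P$ with
$r=|x-y|$ small, and define $t$ by $3\sqrt d\,t^{-\delta/4}=r$. By (\ref{range}),
$x$ and $y$ cannot lie in the same box or in consecutive boxes of $\cS_t$. So a
whole box lies between them, and $y_i-x_i\geq t^{-3}=c\,r^{12/\delta}$ for every
$i$. This proves (\ref{holder}) with $\gamma=\delta/12$ for small $r$. If $r$ is
not small, apply this bound to $x$ and a point of $P$ between $x$ and $y$ at a
fixed small distance from $x$.
\end{proof}

It remains to prove Propositions \ref{resample} and \ref{runs}.

\subsection{Proof of Proposition \ref{resample}}

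We treat the boxes $B=[a,b]$ with $a\neq\bo$ and $b\neq\bi$. For the others the
argument is the same, with no integration over a corner which is fixed. By
(\ref{char}) and the Mecke formula, the contribution of these boxes to the middle
expression in the proposition is
\begin{equation}\label{mecke}
\iint da\,db\int\P_B(d\eta)\int_{\cE_\lambda}\PP(d\omega)\;
G(B,\eta,\omega)\,h(B,\eta,\omega).
\end{equation}
Here the outer integral is over $a<b$ with $\lambda\in[\Lambda^{-1},\Lambda]$,
and $\P_B$ denotes the law of the Poisson process outside $B$. The factor
$h(B,\eta,\omega)$ is the Lebesgue measure of the set of birth times
$(\tau_a,\tau_b)\in(0,t]^2$ with the following property: in the configuration
made up of $\eta$ outside $B$, the rescaled copy of $\omega$ inside $B$, and the
points $(a,\tau_a)$ and $(b,\tau_b)$, an optimal chain contains both of these
points.

We claim that
\begin{equation}\label{harnack}
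h(B,\eta,\omega')\geq(1+3H)^{-2(\alpha+1)}\,h(B,\eta,\omega)\qquad
\text{for all }\omega,\omega'\in\cE_\lambda .
\end{equation}
Put $u=3Ht^{-1/\alpha}$. With either $\omega$ or $\omega'$ inside $B$, a chain
collects at most $u/3$ in the interior of $B$. Suppose $(\tau_a,\tau_b)$ has the
above property for $\omega$, and let $T_0$ be the optimal weight of that
configuration. Replace $\omega$ by $\omega'$, and increase the weights at both
$a$ and $b$ by $u$. There is now a chain through $a$ and $b$ of weight at least
$T_0-u/3+2u$, while any chain that misses $a$ or $b$ has weight at most
$T_0+u/3+u$. So the new birth times have the property for $\omega'$.

Increasing a weight $w=\tau^{-1/\alpha}$ by $u$ replaces $\tau$ by
$\tau'=(w+u)^{-\alpha}\leq\tau$. This map is injective, and since
$w\geq t^{-1/\alpha}$,
\[
\frac{d\tau'}{d\tau}=\Big(\frac{w}{w+u}\Big)^{\alpha+1}\geq(1+3H)^{-(\alpha+1)} .
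\]
This proves (\ref{harnack}).

By (\ref{harnack}), and since $\PP(\cE_\Lambda)\leq\PP(\cE_\lambda)\leq1$, the
ratio of $h(B,\eta,\omega)$ to
$\int_{\cE_\lambda}h(B,\eta,\omega')\,\PP(d\omega')$ lies between two constants
for $\omega\in\cE_\lambda$ (or else both vanish). Substituting this integral for
$h$ in (\ref{mecke}) gives exactly (\ref{mecke}) with $\bar G$ in place of $G$.
\qed

\subsection{Proof of Proposition \ref{runs}}\label{runproof}

We will show that each irregular box leaves a rare pattern in the Poisson
process, and then count the sequences of such patterns.

For $B\in\cS_s$ and $i\geq1$, let $N_i$ be the number of points of $\Gamma$ in
the interior of $B$ born by time $2^is$. Call $B$ \emph{crowded at time $s$} if
\begin{equation}\label{crowded}
N_i>A\big(2^i\max(\lambda,1)\big)^\kappa\qquad\text{for some }i\geq1,
\end{equation}
where $\lambda=s\,v(B)$. If $B$ is not crowded, then
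\begin{equation}\label{notcrowded}
T(B)\leq\sum_{i\geq1}N_i\,(2^{i-1}s)^{-1/\alpha}
\leq A_1\max(\lambda,1)^\kappa\,s^{-1/\alpha}.
\end{equation}
So a box which is neither regular nor crowded has $\lambda<\Lambda^{-1}$ or
$\lambda>\Lambda$.

In the second case, (\ref{notcrowded}) bounds the weight of every point in the
interior of $B$. Put $\theta=1-\alpha\kappa>0$. Then no such point is born before
time
\[
r=s(A_1\lambda^\kappa)^{-\alpha}=A_1^{-\alpha}s^{\theta}v(B)^{-\alpha\kappa}.
\]
In particular $\Pi$ has no point in the \emph{window}
$\operatorname{int}(B)\times(2^{-\theta}r,r)$, whose measure is
$(1-2^{-\theta})A_1^{-\alpha}\lambda^\theta$. If $s$ is at least doubled and $B$
is replaced by a sub-box, then $r$ is multiplied by at least $2^\theta$. So the
windows arising along a nested sequence of boxes are disjoint.

\medskip\noindent\emph{Records.}
The case $m=0$ is clear, so let $m\geq1$ and take a box counted by $W_m(t)$.
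Extend it to a nested sequence $B_n\in\cS_{2^nt}$, $n\geq1$, in which it is
$B_m$; for $n>m$, always choose the lowest sub-box. We form a \emph{record} as
follows. First record the points of $\Pi$ (at most two) at the corners of $B_1$.
Then, starting from $n=1$, and for as long as $n\leq m$, take one of two kinds of
step.
\begin{itemize}
\item[(a)] If $B_n$ is crowded, take the least $i$ satisfying (\ref{crowded}).
Record $i$, the chain of $N_i$ points, and which of the $N_i+1$ boxes that it
forms in $B_n$ is $B_{n+i}$. Move to $n+i$.
\item[(b)] If $B_n$ is not crowded, record which corners of $B_{n+1}$ differ from
those of $B_n$, and the points at these corners. Move to $n+1$.
\end{itemize}
The final box of the record is contained in $B_m$, so different boxes counted by
$W_m(t)$ give different records.

We now forget that the recorded points belong to $\Gamma$, and keep only the
following constraints. The points recorded in a step from time $s$ to time $s'$
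lie in the current box and are born in $(s,s']$; in particular, all the recorded
points are distinct. In a step (a) they form a chain whose size satisfies
(\ref{crowded}). In a step (b) we have $\lambda\notin[\Lambda^{-1},\Lambda]$, and
the window is empty if $\lambda>\Lambda$.

By the Mecke formula, the expected number of such records is at most an iterated
integral over the recorded points. Since the windows are disjoint, each window
contributes its own factor $\exp(-(1-2^{-\theta})A_1^{-\alpha}\lambda^\theta)$ to
the integrand.

\medskip\noindent\emph{One step.}
Let $\psi(\lambda)=\max(\lambda^{-1/2},1)$. Consider a step from a box with
parameter $\lambda$ which advances $n$ by $i$ and multiplies the volume by $q$.
The new parameter is $\lambda'=2^iq\lambda$, so
$\psi(\lambda')\leq q^{-1/2}\psi(\lambda)$. We claim that $A$ and $\Lambda$ can
be chosen so that, for every $\lambda$,
\begin{equation}\label{drift}
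\text{the integral of }2^{i/4}\psi(\lambda')\text{ over all possible steps is at
most }0.95\,\psi(\lambda).
\end{equation}

For steps (a) with $N$ points, (\ref{crowded}) and $1/\kappa<d$ give
$2^i\max(\lambda,1)\leq A^{-1/\kappa}N^d$. By (\ref{chains}), the total mass of
the chains is then at most $(e^dA^{-1/\kappa})^N$. Also $2^i\leq N^d$, so the sum
of $2^{i/4}$ over the possible $i$ is at most $2N^d$. For a uniformly chosen
chain, the relative side lengths of any one of the $N+1$ boxes are independent,
each with density $N(1-x)^{N-1}\leq N$. So the mean of $q^{-1/2}$ is at most
$(2N)^d$. Altogether the steps (a) contribute at most
\[
\psi(\lambda)\sum_{N\geq1}2N^d\,(N+1)(2N)^d\,\big(e^dA^{-1/\kappa}\big)^N .
\]
We fix $A$ large enough that this is at most $0.05\,\psi(\lambda)$.

For steps (b), the integral of $q^{-1/2}$ is $2^{d+1}\lambda$ over the choices
with one new corner, and $(4/3)^d\lambda^2$ over those with two. The choice with
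no new corner has $\lambda'=2\lambda$. So if $\lambda<\Lambda^{-1}$, the steps
(b) contribute at most
\[
2^{1/4}\big(2^{-1/2}+2^{d+1}(\lambda+\lambda^2)\big)\,\psi(\lambda),
\]
and if $\lambda>\Lambda$ they contribute at most
\[
2^{1/4}\big(1+2^{d+1}(\lambda+\lambda^2)\big)
\exp\big(-(1-2^{-\theta})A_1^{-\alpha}\lambda^\theta\big)\,\psi(\lambda).
\]
Since $2^{-1/4}<0.85$, we can fix $\Lambda$ so large that both expressions are at
most $0.9\,\psi(\lambda)$ in their respective ranges. This proves (\ref{drift}).

\medskip\noindent\emph{Conclusion.}
The same calculation as for (b) shows that the integral of $\psi(2t\,v(B_1))$
over the choices of $B_1$ is at most $C$, uniformly in
$t\in[\Lambda^{-1},\Lambda]$. Every record ends at some $n>m$, and $\psi\geq1$.
Applying (\ref{drift}) to each step in turn, and summing over the number $k$ of
steps, we obtain $2^{m/4}\,\EE W_m(t)\leq C\sum_{k\geq0}0.95^k$. \qed

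\section{Path convergence}\label{pathsection}

\begin{proof}[\bf Proof of Theorem \ref{latticethm}]
Let $Y_i^{(n)}$ be the location of the $i$th largest lattice weight, scaled by
$1/n$, and let $A^{(n)*}$ be the set of ranks of the weights on the optimal path.
Define $Y_i$ and $A^*$ in the same way for $\Pi$ and $\Gamma$. By
\cite[Theorem 4.2 and Section 8]{HM}, $((Y^{(n)}_i)_i,A^{(n)*})$ converges in
distribution to $((Y_i)_i,A^*)$ in the product topology. We work on a probability
space where the convergence is almost sure.

Let $\cS^{(k)}$ be the skeleton formed by the points of $\Gamma$ of rank at most
$k$, and let $\Delta_k$ be the largest diameter of its boxes. For fixed $k$, each
corner $a$ or $b$ of a box $[a,b]\in\cS^{(k)}$ is a limit of points of $P^{(n)}$.
Since $P^{(n)}$ is increasing, between two consecutive such points it stays in
the box that they span. The same is true of $P$. So the upper limit of the
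Hausdorff distance between $P^{(n)}$ and $P$ is at most $2\Delta_k$, and
$\Delta_k\to0$ by (\ref{range}).

Suppose that, for infinitely many $n$, some coordinate stays constant for
$\epsilon n$ consecutive steps. Taking a subsequential limit gives two distinct
points of $P$ with a common coordinate, which contradicts (\ref{holder}). This
proves (i).

For (ii), note that each change of direction inside a box involves a step which
is not parallel to a chosen longest side of the box. So the upper limit of the
number of changes of direction, divided by $n$, is at most
\[
2\sum_{B\in\cS^{(k)}}\;\sum_{i<j}\sqrt{\ell_i(B)\ell_j(B)} .
\]
This is non-increasing in $k$, and tends to $0$ a.s.\ by Lemma \ref{decay}.
\end{proof}

\section{The number of large weights on the path}\label{countsection}

From now on we use the times
\[
t_j=2^{j+V},\qquad j\geq0,
\]
where $V$ is uniform on $[0,1]$ and independent of everything else. The estimates
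of Section \ref{connsection} are applied conditionally on $V$.

We first restate Proposition \ref{resample} as an approximate branching property.
Let $\cG_t$ be the $\sigma$-field generated by $\cS_t$ and $\cR_t$.

\begin{lemma}\label{branch}
List the boxes of $\cR_t$ in increasing order as $B_1,B_2,\dots$, with parameters
$\lambda_1,\lambda_2,\dots$, and let $g(\lambda,\omega)\geq0$ be measurable. Put
$\bar g(\lambda)=\EE[g(\lambda,\Pi);\cE_\lambda]$. On the event $|\cR_t|\geq k$,
\[
c\,\bar g(\lambda_k)\leq
\EE\big[g(\lambda_k,\omega_{B_k})\,\big|\,\cG_t,\,(\omega_{B_l})_{l\neq k}\big]
\leq C\,\bar g(\lambda_k).
\]
\end{lemma}

\begin{proof}
If $B=[a,b]\in\cR_t$, then the rest of $\Gamma$ consists of the optimal chains in
the interiors of $[\bo,a]$ and $[b,\bi]$, together with the corners of $B$. So
the skeleton, its regular boxes, the rank of $B$ among them, and the
configurations in the other boxes are all functions of $(B,\Pi^B)$. Apply
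Proposition \ref{resample} with $G$ equal to $g$ multiplied by an arbitrary
non-negative function of these data.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{countthm}]
The $k$th point is born at time $(1+o(1))k$, so we must show that
$|\cS_t|=t^{\beta+o(1)}$. Define
\[
\beta=\sup_{h<\infty}\;\limsup_{j\to\infty}\;
\frac{\log\EE\big[|\cR_{t_j}|;\,T\leq h\big]}{\log 2^j}.
\]

\emph{Upper bound.} The quantity $v(B)^{1/d}$ is the geometric mean of the
numbers $\sqrt{\ell_i(B)\ell_k(B)}$, $i<k$, and regular boxes have
$v(B)\geq1/(\Lambda t)$. So Lemma \ref{decay} gives
$\EE|\cR_t|\leq Ct^{1/d-\delta}$, and hence $\beta<1/d$. Since $T<\infty$,
Markov's inequality and Borel--Cantelli give $|\cR_{t_j}|\leq t_j^{\beta+o(1)}$
a.s.

Classify the boxes of $\cS_{t_J}$ by the last regular box containing them, as in
the proof of Lemma \ref{decay}. By Proposition \ref{runs}, for all large $J$
there is no box without one. By Lemma \ref{branch} and Proposition \ref{runs},
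the number for which the last regular box occurs at time $t_j$ has conditional
mean at most $C|\cR_{t_j}|$, given $V$ and $\cG_{t_j}$. So it exceeds
$J^3|\cR_{t_j}|$ with probability at most $CJ^{-3}$. Therefore, a.s.\ for all
large $J$,
\begin{equation}\label{allreg}
|\cS_{t_J}|\leq J^3\sum_{j\leq J}|\cR_{t_j}| .
\end{equation}
On the other hand, $|\cS_t|\geq t^{\delta/4}$ for large $t$ by (\ref{range}).
Comparing with (\ref{allreg}), we see that $\beta>0$, that
$|\cS_t|\leq t^{\beta+o(1)}$, and that
\begin{equation}\label{seed}
|\cR_{t_j}|\geq j\quad\text{for infinitely many }j,\text{ a.s.}
\end{equation}

\emph{Lower bound.} Fix $h$. We claim that there are $s_0$, a power of $2$, and
$c(h)>0$ such that for all large $j$ and all
$\lambda\in[\Lambda^{-1},\Lambda]$,
\begin{equation}\label{plant}
\EE\big[|\cR_{\lambda s}|;\,\cE_\lambda\big]\geq
c(h)\,\EE\big[|\cR_{t_j}|;\,T\leq h\big],\qquad s=2^js_0 .
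\end{equation}
Put $w=\frac13(2\Lambda)^{-1/\alpha}$. Choose $L\geq2\Lambda$ with
$\PP(T^{>L}\leq w)\geq1/2$, and $s_0\geq4\Lambda$ with
$(2\Lambda/s_0)^{1/\alpha}h\leq w$. Consider the event that there are two points,
born in $(\Lambda,2\Lambda]$ and spanning a box $B$, such that:
\begin{itemize}
\item $\lambda s_0\,v(B)\in[1,2]$ and $T(\omega_B)\leq h$;
\item $\Pi^B$ has no point born by time $L$, and no chain of weight greater than
$w$.
\end{itemize}
On this event $T(B)\leq w$, while the two points have weights in
$[3w,\Lambda^{-1/\alpha})$ and are the two heaviest points of $\Pi$. So both
belong to $\Gamma$, and $T\leq3\Lambda^{-1/\alpha}$. Thus $\cE_\Lambda$ occurs,
and hence so does $\cE_\lambda$. For large $j$ we also have
$|\cR_{\lambda s}|\geq|\cR_{\lambda s\,v(B)}(\omega_B)|$, where
$\lambda s\,v(B)\in[2^j,2^{j+1}]$.

Now apply the Mecke formula to the two points. The configurations $\omega_B$ and
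$\Pi^B$ become independent Poisson processes, and the condition on $\Pi^B$ has
probability at least $e^{-L}/2$. The image of Lebesgue measure on pairs $a<b$
under the map $v([a,b])$ has a density which is bounded below on compact
subintervals of $(0,1)$. This gives (\ref{plant}).

Let $0<\beta'<\beta$. By (\ref{plant}) and the definition of $\beta$, we can
choose $s=2^m$, with $s^{\beta'}\geq2$, such that the lower bound in Lemma
\ref{branch} for $g(\lambda,\omega)=|\cR_{\lambda s}(\omega)|$ is at least
$2s^{\beta'}$ for all $\lambda\in[\Lambda^{-1},\Lambda]$. On $\cE_\lambda$ we
have $g\leq1+Hs^{1/\alpha}$, since a point born by time $\lambda s$ has weight at
least $(\lambda s)^{-1/\alpha}$. Also
$|\cR_{st}|\geq\sum_k g(\lambda_k,\omega_{B_k})$. So Azuma's inequality gives
\[
\PP\big(|\cR_{st}|<s^{\beta'}|\cR_t|\;\big|\;\cG_t\big)\leq\exp\big(-c(s)|\cR_t|\big).
\]
By Borel--Cantelli, a.s.\ for all large $j$,
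\[
|\cR_{t_j}|\geq j\quad\Longrightarrow\quad
|\cR_{t_{j+m}}|\geq s^{\beta'}|\cR_{t_j}|\geq j+m .
\]
Start from a large $j$ provided by (\ref{seed}) and iterate. Since $|\cS_t|$ is
non-decreasing, we obtain $|\cS_t|\geq t^{\beta'+o(1)}$ a.s.
\end{proof}

\section{Self-similarity and dimension}\label{zoomsection}

Let $u(t)\in[0,1]$ be the relative position of $U$ in the first side of $B(t)$,
and define the \emph{state}
\[
\xi(t)=\big(t\,v(B(t)),\;\omega_{B(t)},\;u(t)\big),\qquad \xi_j=\xi(t_j).
\]
There is a measurable map $\Theta$ with $\xi(2t)=\Theta\xi(t)$ a.s. To apply it
to $(\lambda,\omega,u)$, find the box of $\cS_{2\lambda}(\omega)$ whose first
side contains $u$, and rescale. (Where this is undefined we let $\Theta$ be the
identity.) We call a state \emph{regular} if $\lambda\in[\Lambda^{-1},\Lambda]$
and $\omega\in\cE_\lambda$. Note that, given $\Pi$, the box $B(t)$ equals
$B\in\cS_t$ with probability $\ell_1(B)$, and $u(t)$ is then uniform.

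The sequence $(\xi_j)$ is not stationary. The next three lemmas show that it
nevertheless obeys an ergodic theorem.

\begin{lemma}\label{dominate}
There is a finite measure $\nu$ such that $\PP(\xi_j\in\cA)\leq\nu(\cA)$ for all
$j$ and all measurable $\cA$. Moreover, for $J\geq m\geq1$,
\begin{equation}\label{gap}
\PP\big(\text{none of }\xi_{J-m+1},\dots,\xi_J\text{ is regular}\big)\leq C2^{-m/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the restriction of $\lambda^{-1}d\lambda\,\PP(d\omega)\,du$ to the
regular states. Given $\cA$, write $\rho(\cA)=\int a(\lambda)\,d\lambda/\lambda$,
where $a(\lambda)$ is the measure of the section at $\lambda$ of the regular part
of $\cA$. Apply Proposition \ref{resample} with
$G=\ell_1(B)\Leb\{u:(\lambda,\omega,u)\in\cA\}$, and average over $V$. This gives
\[
\PP(\xi_j\in\cA,\ \xi_j\text{ regular})\leq
C\,\EE\int_{2^j}^{2^{j+1}}a\big(t\,v(B(t))\big)\,
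1\{B(t)\in\cR_t\}\,\frac{dt}{t}.
\]
Each box taken by $B(t)$ contributes at most $\rho(\cA)$ to the integral.
Consider the first of these boxes which is regular at some time $s$ in the
interval. It contains at most $2^{1/\alpha}H$ points of $\Gamma$ born in
$(s,2s]$, so $B(t)$ changes at most this many times in the rest of the interval.
Hence
\begin{equation}\label{regdom}
\PP(\xi_j\in\cA,\ \xi_j\text{ regular})\leq C\rho(\cA).
\end{equation}

Define the measures
\begin{align*}
\nu_n(\cA)&=\rho\{\xi:\Theta^n\xi\in\cA,\text{ and none of }
\Theta\xi,\dots,\Theta^n\xi\text{ is regular}\},\\
\nu'_J(\cA)&=\PP(\xi_J\in\cA,\text{ and none of }\xi_0,\dots,\xi_J\text{ is regular}).
\end{align*}
By Proposition \ref{runs}, their total masses are at most $C2^{-n/4}$ and
$C2^{-J/4}$. Decomposing according to the last regular state and using
(\ref{regdom}),
\[
\PP(\xi_J\in\cA)\leq\nu'_J(\cA)+C\sum_{n=0}^J\nu_n(\cA).
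\]
So we may take $\nu=\sum_J\nu'_J+C\sum_n\nu_n$. For the event in (\ref{gap}) only
$\nu_J'$ and the terms with $n\geq m$ arise, which gives the stated bound.
\end{proof}

\begin{lemma}\label{birkhoff}
There is a $\Theta$-invariant probability measure $\pi$ such that
$\pi(\cA)=\PP(\xi_0\in\cA)$ whenever $\Theta^{-1}\cA=\cA$. For every finite
measurable $g\geq0$, the averages $J^{-1}\sum_{j<J}g(\xi_j)$ converge a.s.\ in
$[0,\infty]$.
\end{lemma}

\begin{proof}
Fix a Banach limit, and let $\pi(\cA)$ be its value on the sequence
$\PP(\xi_j\in\cA)$. Then $\pi$ is finitely additive and $\Theta$-invariant. It is
countably additive since $\pi\leq\nu$. If $\Theta^{-1}\cA=\cA$, the sequence is
constant, which gives the first claim. The set of $\xi$ for which
$J^{-1}\sum_{j<J}g(\Theta^j\xi)$ converges in $[0,\infty]$ is invariant, and has
full $\pi$-measure by Birkhoff's theorem. So it contains $\xi_0$ a.s.
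\end{proof}

\begin{lemma}\label{zeroone}
Let $Y(\omega,u)$ be measurable, and suppose that for each $t$ we have
$Y(\Pi,U)=Y(\omega_{B(t)},u(t))$ a.s. Then $Y=Y(\Pi,U)$ is a.s.\ constant.
\end{lemma}

\begin{proof}
We show that if $O$ is a Borel set with $\PP(Y\in O,\ \cE_\Lambda)>0$, then
$\PP(Y\in O)=1$. This is enough, since for each $x$ the hypothesis holds either
for $\{y\leq x\}$ or for its complement.

Suppose that $E=\{Y\notin O\}$ has probability $p>0$. Choose $m$ such that the
bound in (\ref{gap}) is at most $p/4$. Given $\epsilon>0$, choose $s$, $n$ and an
event $E'$, determined by $\lfloor nU\rfloor$ and the points born by time $s$,
with $\PP(E\triangle E')\leq\epsilon$. For $B=[a,b]$, let $f(B,\Pi^B)$ be the
indicator of $E'$ evaluated with $\Pi^B$ in place of $\Pi$ and $a_1$ in place of
$U$. Let $f_j$ be its value for $B=B(t_j)$.

By (\ref{range}), the first side of $B(t_j)$ shrinks to $U$. So it eventually
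contains no multiple of $1/n$, and no first coordinate of a point born by time
$s$. Hence $f_j=1_{E'}$ for all large $j$ a.s., and
$\PP(f_j=1,\ Y\in O)\leq2\epsilon$ for large $j$.

Apply the lower bound of Proposition \ref{resample} with
\[
G=\ell_1(B)\,f(B,\eta)\,\Leb\{u:Y(\omega,u)\in O\}.
\]
Since $\cE_\lambda\supseteq\cE_\Lambda$, we get
\[
\PP(f_j=1,\ Y\in O)\geq c\,\PP(Y\in O,\ \cE_\Lambda)\;
\PP(f_j=1,\ \xi_j\text{ regular}).
\]
So $\PP(f_j=1,\ \xi_j\text{ regular})\leq C'\epsilon$ for large $j$, where $C'$
depends on $O$ but not on $\epsilon$. Summing over $m$ consecutive large values
of $j$ and using (\ref{gap}) gives $p-2\epsilon-p/4\leq mC'\epsilon$. This is
false for small $\epsilon$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{zoomthm}]
We may assume $\varphi\geq0$. The quantity $\int_t^{2t}\varphi(P(s))\,ds/s$ is a
bounded function $g_\varphi$ of $\xi(t)$. By Lemma \ref{birkhoff}, the
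logarithmic averages in the theorem converge a.s. Their upper limit is a function
of $(\Pi,U)$, and it is unchanged on passing to $(\omega_{B(t)},u(t))$, since
this only multiplies time by a constant. By Lemma \ref{zeroone} the limit is a
constant $y$.

The set of states for which the averages of $g_\varphi$ converge to $y\log2$ is
invariant, so it has full $\pi$-measure. By bounded convergence,
$y=\int g_\varphi\,d\pi/\log2$. As a function of $\varphi$, the right-hand side
is integration against a probability measure $\mathbf Q$.

In the same way, $\log\ell_i(B(t))-\log\ell_i(B(2t))$ is a non-negative function
of $\xi(t)$. Lemmas \ref{birkhoff} and \ref{zeroone}, with the monotonicity of
$\ell_i(B(t))$, show that $-\log\ell_i(B(t))/\log t$ converges a.s.\ to a
constant $c_i$. By (\ref{range}) we have $\delta/4\leq c_i\leq3$, and by symmetry
$c_2=\dots=c_d$. By (\ref{gap}), infinitely many $\xi_j$ are regular, and at
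these times $t_jv(B(t_j))\in[\Lambda^{-1},\Lambda]$. So $\sum_ic_i=1$. Finally,
\[
\EE\sqrt{\frac{\ell_2(B(t))}{\ell_1(B(t))}}
=\EE\sum_{B\in\cS_t}\sqrt{\ell_1(B)\ell_2(B)}\leq Ct^{-\delta},
\]
and Fatou's lemma gives $c_2-c_1\geq2\delta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{dimthm}]
Put $D=c_1/c_2$. Let $I_t(x)$ be the first side of the box of $\cS_t$ lying above
$x\in[0,1]$. Its $\mu$-measure is the length of the second side of that box. By
(\ref{sides}),
\[
|I_t(U)|=t^{-c_1+o(1)},\qquad \mu(I_t(U))=t^{-c_2+o(1)}.
\]
Since $u(t)$ is uniform, Borel--Cantelli shows that, for all large $j$, $U$ is at
distance at least $j^{-2}|I_{2^j}(U)|$ from the ends of $I_{2^j}(U)$. So as
$r\downarrow0$ we can choose $t$ and $t'$, both of the form $r^{-1/c_1+o(1)}$,
with
\[
I_t(U)\subseteq(U-r,U+r)\subseteq I_{t'}(U).
\]
This gives the limit $1/D$ at $x=U$, and hence at Lebesgue-almost every $x$.

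Now exchange the first two coordinates in Theorem \ref{zoomthm}. The point of $P$
whose second coordinate is uniform has first coordinate distributed according to
$\mu$. So a.s., for $\mu$-almost every $x$,
\[
|I_t(x)|=t^{-c_2+o(1)},\qquad \mu(I_t(x))=t^{-c_1+o(1)}.
\]
Since $I_t(x)\subseteq(x-r,x+r)$ whenever $|I_t(x)|<r$, the upper limit in the
theorem is at most $D$.

For the lower limit, fix $\epsilon>0$ and $t_*$. Let $E$ be the set of $x$ such
that $|I_t(x)|\geq t^{-c_2-\epsilon}$ and $\mu(I_t(x))\leq t^{-c_1+\epsilon}$ for
all $t\geq t_*$. For $r=t^{-c_2-\epsilon}$, an interval of length $2r$ meets at
most four of the intervals $I_t(y)$, $y\in E$. So
\[
\mu\big(E\cap(x-r,x+r)\big)\leq4r^{(c_1-\epsilon)/(c_2+\epsilon)}
\]
for small $r$. By the density theorem for Radon measures
\cite[Corollary 2.14]{Mat}, for $\mu$-almost every $x\in E$ the left-hand side is
at least $\frac12\mu(x-r,x+r)$ for small $r$. The sets $E$ increase to a set of
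full $\mu$-measure as $t_*\to\infty$. Letting $\epsilon\downarrow0$ completes the
proof.
\end{proof}

\section{Further remarks}\label{remarks}

The results extend at once to the whole network of optimal paths. Take $\Pi$ on
$\mathbb R^d\times(0,\infty)$. By the Mecke formula and affine invariance, with
probability one the conclusions of Theorems \ref{connthm}, \ref{countthm} and
\ref{dimthm} hold, after rescaling, for the optimal chains between all ordered
pairs of points of $\Pi$. Every optimal chain, whatever its endpoints, restricts
to an optimal chain between any two of its points. So no optimal chain has a gap
between two of its points, even for exceptional choices of the endpoints.

Our methods have two limitations. First, they give the existence of $\beta$, $D$
and $\mathbf Q$ but not their values, and we have identified the local dimension
of $\mu$ only at typical points. The full multifractal spectrum is still known
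only for the planar greedy path. Second, the assumption $\alpha<d$ is essential
to (\ref{notcrowded}). We make no claim about $\alpha\geq d$, and in particular
none about the fluctuation exponents predicted in \cite{BBP} for $d=2$ and
$2<\alpha<5$.

\end{document}
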